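\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\An}{\mathcal A}
\newcommand{\A}{\mathbb A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Cutting the level sets of the free field with Brownian loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many independent Brownian loops it takes to disconnect the level sets
of the two-dimensional Gaussian free field. Give intensity $c_n$ to the loops of size
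$2^{-n}$, where $(c_n)$ is non-increasing. If $\sum c_n=\infty$, the loops cut every
continuum in every first passage set, however low its level, and hence in every critical
loop-soup cluster. If $\sum c_n<\infty$, sufficiently low first passage sets contain
continua that meet no loop.

The same method shows that the critical intensity $c=1$ of Sheffield and Werner does not
rely on conformal invariance. It is also the threshold for the loop-soup on the cable
system of the square lattice with arbitrary uniformly elliptic conductances.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and background}

This paper is about the special role of the intensity $c=1$ for planar loop-soups. We
will see that the level sets of the Gaussian free field (GFF) are critical at every
level: lowering the level makes them as dense as one wishes, but never allows them to
withstand an independent loop-soup of positive intensity. We also identify the exact
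borderline when the intensity decreases with the size of the loops. We begin with the
objects involved.

\medbreak\noindent
{\bf Background on loop-soups and first passage sets.}
The Brownian loop-soup of intensity $c$ in a domain is a Poisson point process of loops
with intensity $c\nu$, where $\nu$ is the Brownian loop measure \cite{LW}. We normalize
$\nu$ so that $c$ is the central charge. Sheffield and Werner \cite{ShW} proved that
there is a single cluster when $c>1$, whereas for $c\le1$ the outermost cluster
boundaries form a conformal loop ensemble CLE$_\kappa$ with $\kappa\in(8/3,4]$. The points
that these boundaries do not surround form the carpet. Intensities add, so the carpet of
intensity $c$ withstands an independent soup of intensity $1-c$, and no more.

At $c=1$ the occupation field of the soup is the square of a GFF \cite{LJ}, and on cable
systems its clusters are the sign components of the field \cite{Lu1}. Qian and Werner
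\cite{QW} showed that the CLE$_4$ of the soup can be identified with the level lines of
the same field. They also decomposed a critical cluster, given its outer boundary, into
Poissonian excursions and the clusters of a fresh soup that these excursions meet.

Aru, Lupu and Sep\'ulveda \cite{ALS1,ALS2} placed this description in a one-parameter
family. The \emph{first passage set} $\A_{-a}$, $a>0$, of a GFF with zero boundary values
is informally the set of points joined to the boundary by a path on which the field is at
least $-a$. It is a compact set of dimension $2$, which increases with $a$. It has the law
of the closed union of a Poisson process of boundary excursions, of intensity proportional
to $a^2$, with the clusters of an independent $c=1$ soup that they meet. A critical
cluster, given its outer boundary, corresponds to one particular value of $a$.

Thus $\A_{-a}$ contains the CLE$_4$ carpet when $a$ is large, and it fills the domain as
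$a\to\infty$. The CLE$_4$ carpet withstands no additional intensity. One might expect
$\A_{-a}$ to withstand an intensity that increases to $1$ as $a\to\infty$. This is not
what happens.

\medbreak\noindent
{\bf Cutting the level sets.}
We work in $D=(-1,1)^2$ and measure distances in the supremum norm. A loop has
\emph{generation} $n\ge0$ if its diameter lies in $(2^{-n},2^{1-n}]$. A \emph{continuum}
is a compact connected set with more than one point. A loop \emph{cuts} a set if this set
meets both the unbounded component and a bounded component of the complement of the loop.

\begin{theorem}\label{main}
Let $(c_n)_{n\ge0}$ be a non-increasing sequence of non-negative numbers. Consider the
Poisson process of Brownian loops in $D$ whose intensity is $c_n\nu$ on the loops of
generation $n$, and the first passage sets of an independent GFF in $D$.
\begin{enumerate}
\item If $\sum c_n=\infty$, then almost surely, for every $a$, every continuum in
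$\A_{-a}$ that is not contained in $\partial D$ is cut by infinitely many loops.
\item If $\sum c_n<\infty$, then almost surely, for all large $a$, the set
$\A_{-a}\cap D$ contains a continuum that meets no loop.
\end{enumerate}
\end{theorem}

In case (1), what remains of $\A_{-a}\cap D$ after removing the loops is totally
disconnected. The same holds for the closure of every cluster of an independent critical
soup, because each cluster is met by an excursion once $a$ is large. Taking $c_n$ constant,
we see that the intersection of $\A_{-a}\cap D$ with an independent CLE$_\kappa$ carpet
contains no continuum, however large $a$ is and however close $\kappa$ is to $8/3$. Note
that in case (2) there are still of order $4^nc_n$ loops of generation $n$.

\medbreak\noindent
{\bf The threshold without conformal invariance.}
In \cite{ShW}, the value $c=1$ comes from the classification of conformal loop ensembles
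and from SLE. Lupu \cite{Lu2} transferred it to the square lattice by proving a scaling
limit. Our arguments give this value directly, in media that need not have a conformally
invariant limit, or any limit.

\begin{theorem}\label{univ}
Fix $\Lambda\ge1$. For each mesh $\delta=2^{-m}$, put arbitrary conductances in
$[1/\Lambda,\Lambda]$ on the edges of $\delta\Z^2$. Consider the loop-soup of intensity
$c$ on the corresponding cable system in $D$. Let $\pi_\delta(c,\eta)$ be the probability
that some cluster meets $[-1/2,1/2]^2$ and comes within distance $\eta$ of $\partial D$.
\begin{enumerate}
\item If $c\le1$, then $\limsup_{\delta\to0}\pi_\delta(c,\eta)\le
C(\Lambda)/\sqrt{\log(1/\eta)}$ for all $\eta\le1/4$.
\item If $c>1$, then $\pi_\delta(c,\eta)\to1$ as $\delta\to0$, for all $\eta>0$. In fact,
for each closed square annulus in $D$, with probability tending to one, some cluster
contains a circuit of this annulus.
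\end{enumerate}
\end{theorem}

Chang, Du and Li \cite{CDL} proved, by a differential inequality, that $c=1$ is the
percolation threshold on a large class of transient cable systems. In the plane, the
results closest in spirit to Theorem \ref{main} are the total disconnectedness of the thick
points of the GFF \cite{APP} and the degeneracy of the exit sets of the vector-valued GFF
\cite{AGS}. For percolation of the occupation field inside loop-soup carpets, see
\cite{GNQ}.

The two halves of Theorem \ref{main} have different proofs. For (1), we show that
obstacles of density $c_n$ at one scale are worth at least a shift of the field of order
$c_n$, and that these shifts add up. Exchanging Gaussian scales for Bernoulli variables is
an idea of \cite{DGRSY}; see also \cite{DGRS}. For (2), we use the conditional mean of the
field given an explored cluster, as in \cite{LuW}. Obstacles spoil the constant boundary
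values on which that method rests, and the main work is to bound the resulting defect in
terms of itself.

\medbreak
Section \ref{S2} contains estimates on cable systems. Sections \ref{S3} and \ref{S4} treat
non-summable and summable obstacles on the lattice. We deduce the two theorems in Section
\ref{S5}, and Section \ref{S6} describes what is left open.

\section{Estimates on cable systems}\label{S2}

Let $\delta=2^{-m}$ and let $\G$ be the union of the edges of $\delta\Z^2$. Each edge is a
wire whose length is its resistance, and $\En(f)=\int_\G (f')^2$. The conductances lie in
$[1/\Lambda,\Lambda]$. Constants $C$ may change from line to line, and depend only on
$\Lambda$ unless a subscript says otherwise.

We write $S(x,r)$ for the closed square of centre $x$ and radius $r$, and also for its
trace on $\G$. Radii of squares centred at vertices are multiples of $\delta$. An annulus
is the closure of a set $S(x,R)\setminus S(x,r)$. A circuit of it is a closed curve in it
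that separates the two components of its complement.

Put $\partial=\G\setminus D$. The closed sets $Z,Y,B$ below have finitely many components.
Let $X$ be Brownian motion on $\G$, with law $P_v$ when started at $v$, and let $\tau_Z$ be
its hitting time of $Z$. Let $\mu_Z$ be the measure on excursions away from $Z$, normalized
so that
$$\capa_Z(Y):=\mu_Z(\text{the excursion meets }Y)$$
is the effective conductance between $Z$ and $Y$. For $Z\supset\partial$, let $G_Z$ be the
Green's function and $\psi^Z$ the GFF, both vanishing on $Z$. We write $G=G_\partial$ and
$\psi=\psi^\partial$. We use the following known facts.

\medbreak
{\sl (a) The Markov property} \cite{Lu1}. Let $\CC\supset\partial$ be a random closed
connected set such that, for each open $O$, the event $\{\CC\subset O\}$ is determined by
$\psi|_O$. Let $\F_\CC$ be generated by $\CC$ and $\psi|_\CC$. Given $\F_\CC$, the field
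outside $\CC$ is the harmonic extension of $\psi|_\CC$ plus a field with the law of
$\psi^\CC$.

\medbreak
{\sl (b) The isomorphism} (\cite{Lu1} and \cite[Section 2]{ALS2}). Take a soup of intensity
$c=1$ in $\G\setminus Z$, and an independent Poisson process of excursions of intensity
$(u^2/2)\mu_Z$, where $u\ge0$. One can couple them with $\psi^Z$ so that their total local
time is $(\psi^Z+u)^2/2$ and their clusters are the sign components of $\psi^Z+u$. The
clusters containing an excursion are positive, and the others have independent uniform
signs. Taking $u=0$ and removing loops shows that $|\psi^Z|$ is stochastically dominated by
$|\psi^{Z'}|$ when $Z'\subset Z$.

\medbreak
{\sl (c) Random walk estimates.} The following are standard consequences of the Harnack
inequality and heat kernel bounds of \cite{De}, and of Rayleigh's monotonicity principle.
In the first three items, $r\ge C\delta$.
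\begin{itemize}
\item With probability at least $1/C$, the process $X$ started at $v$ makes a circuit of
the annulus between $S(v,r)$ and $S(v,6r/5)$ before leaving the larger square.
\item The loops that stay in the interior of $S(x,7r)\setminus S(x,5r)$ and surround
$S(x,5r)$ have mass at least $1/C$.
\item Let $v\in S(0,1/4)$ and $r\le1/2$. Then $G(v,y)\le C\log(1/r)$ if $|y-v|\ge r$, and
$G(v,y)\ge C^{-1}\log(1/r)$ if $|y-v|\le6r/5$.
\item For a fixed annulus $\An\subset D$ and small $\delta$, the excursions that contain a
circuit of $\An$ have $\mu_\partial$-mass at least $1/C_\An$.
\item Let $\delta\le s\le r$. The conductance between two connected sets of diameters at
least $s$ and $r$, at distance at most $10r$, is at least $1/(C\log(2r/s))$.
\end{itemize}

\medbreak
{\sl (d) Convergence} \cite[Section 4]{ALS2}. Let $\A^\delta_a$ be the component of
$\partial$ in $\{\psi\le a\}$. For unit conductances, $\A^\delta_a\cap\overline D$
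converges in law to $\A_{-a}$ in the Hausdorff metric as $\delta\to0$. Thus the field of
Theorem \ref{main} corresponds to $-\psi$.

\medbreak
The first two lemmas are variants of identities in \cite{DPR} and \cite{LuW}. We include
their short proofs.

\begin{lemma}\label{mass}
Let $Z\supset\partial$ be connected, let $\delta\le s\le r$, and let $v$ be a vertex within
distance $10r$ of $Z$. If $K_v$ is the sign component of $v$ for $\psi^Z$, then
$$E\bigl[|\psi^Z(v)|\,;\ \diam K_v\ge s\bigr]\le C\sqrt{\log(2r/s)}.$$
\end{lemma}

\begin{proof}
We compute $u=E[\psi^Z(v)+u]$ in the coupling (b). By symmetry of the signs, only the event
that the cluster of $v$ contains an excursion contributes. This event holds if an
excursion meets the loop cluster of $v$, and excursions only increase the local time at
$v$. Since the loops alone correspond to $u=0$, we get
$$u\ge E\bigl[|\psi^Z(v)|\,\bigl(1-e^{-u^2\capa_Z(K_v)/2}\bigr)\bigr].$$
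Take $u^2=\log(2r/s)$ and use the last item of (c).
\end{proof}

\begin{lemma}\label{reach}
Let $B\supset\partial$ be a deterministic closed set, let $u\ge0$, and let $\CC$ be the
component of $\partial$ in $B\cup\{\psi\ge-u\}$. Let $v\in S(0,1/4)$ be a vertex and put
$M=E[\psi(v)\mid\F_\CC]$. For $C\delta\le r\le1/2$,
$$P\bigl(\CC\cap S(v,r)\ne\emptyset\bigr)\le \frac{C\,E[M^-]}{\sqrt{\log(1/r)}}.$$
\end{lemma}

\begin{proof}
Remove the interior of $S(v,r)$ from $\CC$, and let $\CC'$ be the component of $\partial$
in what remains. Put $M'=E[\psi(v)\mid\F_{\CC'}]$. As $M$ is centred,
$E|M'|\le E|M|=2E[M^-]$. Let
$$W=G(v,v)-G_{\CC'}(v,v)=E_v\bigl[G(v,X_{\tau_{\CC'}})\bigr].$$
By (c), $W\le T:=C\log(1/r)$, and $W\ge T/C$ if $\CC$ meets $S(v,r)$. Computing
$E[\cos(t\psi(v))]$ with (a) gives $E[\cos(tM')e^{t^2W/2}]=1$. For $t=T^{-1/2}$, we obtain
$$\frac{E[W]}{2T}\le E\bigl[e^{t^2W/2}-1\bigr]
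=E\bigl[(1-\cos tM')e^{t^2W/2}\bigr]\le\frac{\sqrt e\,E|M'|}{\sqrt T}.$$
The lemma follows from Markov's inequality.
\end{proof}

Hausdorff convergence does not by itself respect connectivity. To use (d), we will need to
know that many excursions act as barriers. We count them with a sign twist, in the spirit
of \cite{Lu3}. Let $\gamma$ be a polygonal curve that avoids the vertices and crosses the
edges transversally. A path in $\G$ with endpoints off $\gamma$ is called \emph{odd} if its
intersection number with $\gamma$ is odd.

\begin{lemma}\label{twist}
Let $Z$ and $Y$ be disjoint closed sets with $\partial\subset Z\cup Y$, where $Y$ may be
empty. Suppose that $\gamma$ avoids $Z$. Let $x$ be a vertex such that, for all
$r\le s\le R$, the boundary of $S(x,s)$ is odd and meets $Z$. Then
$$2\mu_Z(\text{odd excursions avoiding }Y)\ge C^{-1}\log(R/r)-\capa_Z(Y).$$
\end{lemma}

\begin{proof}
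For a path stopped at $\tau_Z$, let $\chi$ be $0$ if it meets $Y$. Otherwise, let $\chi$ be
$-1$ if it is odd and $1$ if it is not. The function $f(w)=E_w[\chi]$ equals $1$ on $Z$ and
$0$ on $Y$. It is harmonic elsewhere, except that $f$ and $f'$ both change sign across
$\gamma$. Integrating by parts leaves only the boundary terms at $Z$, so that
$$\En(f)=\int(1-\chi)\,d\mu_Z=2\mu_Z(\text{odd, avoiding }Y)+\capa_Z(Y).$$
On the boundary of $S(x,s)$, the continuous function $|f|$ takes the value $1$. It also
takes the value $0$, because the number of sign changes due to $\gamma$ is odd. This
contour therefore contributes at least $\delta/(Cs)$ to the energy. The contours are
disjoint, and we sum over $s$.
\end{proof}

\begin{lemma}\label{barrier}
There is a constant $b_0$ such that the following holds for all connected
$Z\supset\partial$, all dyadic $\rho>0$ and all small $\delta$.
\begin{enumerate}
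\item Let $\eta\ge\delta$. With probability at least $1-C_\rho\eta$, there is no point $x'$
with $\dist(x',Z)\le\eta$ and $\dist(x',\partial)\ge2\rho$ from which a path in
$\{|\psi^Z|>b_0\}$ travels a distance $\rho$.
\item With probability at least $1-C_\rho\delta$, every curve in the plane that joins $Z$
to a point at distance at least $\rho$ from $Z$ meets a component of
$\{\psi^Z>-b_0\}\setminus Z$ that contains a vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\eta<\rho/16$. Cover the possible points $x'$ by $C\eta^{-2}$
squares $S(x,\eta)$, with $x$ a vertex within distance $2\eta$ of $Z$. Fix such an $x$. Let
$\sigma\subset Z$ be a simple arc that crosses the annulus of radii $2\eta$ and $\rho/4$
around $x$ and stays in it. By (b), we may replace $Z$ by $Z'=\sigma\cup\partial$.

Let $Y$ be the complement of the open annulus of radii $\eta$ and $\rho/2$, so that
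$\capa_\sigma(Y)\le C$. Let $\gamma$ join the two components of $Y$ while avoiding
$\sigma$. By Lemma \ref{twist}, the odd excursions from $\sigma$ that avoid $Y$ have mass
at least $C^{-1}\log(\rho/\eta)-C$. Such an excursion, closed up along $\sigma$, separates
the two components of $Y$. By (b), if $b_0$ is large, then $\{\psi^{Z'}\ge-b_0\}$ contains
such a separating curve except with probability $C_\rho\eta^3$. The same holds for
$-\psi^{Z'}$. A path in $\{|\psi^{Z'}|>b_0\}$ has constant sign, so a union bound over $x$
proves (1).

(2) Consider two face centres $z,x\in D$ with $\dist(z,Z)\ge\rho-\delta$ and
$\dist(x,Z)\le3\delta$ that can be joined by a curve $\gamma$ avoiding $Z$. Since $Z$ is
connected, a closed curve avoiding $Z$ has the same winding number around all points of
$Z$. The parity of an excursion therefore does not depend on $\gamma$, and an odd excursion
meets every curve from $z$ to $x$ that avoids $Z$.

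Apply Lemma \ref{twist} with $Y=\emptyset$, around a corner of the face of $x$, for radii
between $4\delta$ and $\rho/2$. If $b_0$ is large, the Poisson process in (b) with $u=b_0$
contains an odd excursion except with probability $C_\rho\delta^5$. With probability at
least $1-C_\rho\delta$, this holds for all pairs $(z,x)$ at once.

Now follow a curve as in the statement from its far end until its distance to $Z$ is
$2\delta$. Join the two ends of this piece to the centres of their faces. The added
segments cross no edge, so the piece itself meets an excursion. This excursion travels at
least $2\delta$, hence visits a vertex, and it lies in $\{\psi^Z>-b_0\}$.
\end{proof}

\section{Trading obstacles for a shift of the field}\label{S3}

A dyadic square $Q\subset\overline D$ has generation $n$ if its side is $r_n=2^{-n}$. We
write $Q^k$ for the concentric closed square of side $(2k+1)r_n$.

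\begin{proposition}\label{shift}
There is $\beta=\beta(\Lambda)>0$ with the following property. Fix an annulus
$\An\subset D$, and let $n_1$ be so large that $Q^3\subset D$ for all squares of generation
at least $n_1$ that meet $\An$. Mark the squares of generations $n\in[n_1,n_2]$ that meet
$\An$, independently of each other and of $\psi$, with probability at least $p_n$, where
$(p_n)$ is non-increasing. Put $L=\beta\sum_{2n_1<n\le n_2}p_n$. For $H<L$ and small
$\delta$, the set
$$\{\psi>H\}\cup\bigcup_{Q\text{ marked}}Q^1$$
contains a circuit of $\An$ with probability at least
$1-8\cdot2^{-n_1}-e^{-(L-H)^2/C_\An}$.
\end{proposition}

\begin{proof}
We first extract from $\psi$ one independent variable for each square. Fix a smooth
function $f\ge0$ that equals $1$ on $S(0,1/2)$ and vanishes outside $S(0,1)$. For $Q$ of
generation $n$ and centre $x_Q$, let $f_Q=f((\cdot-x_Q)/r_n)$ at the vertices, and extend
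it linearly on the edges. It equals $1$ on $Q$ and vanishes outside $Q^1$. We claim that
\begin{equation}\label{bessel}
\En\Bigl(\sum_Q a_Qf_Q\Bigr)\le C_1\sum_Qa_Q^2 ,
\end{equation}
where $C_1$ depends only on $\Lambda$. By comparison of energies, it suffices to prove this
for unit conductances. The discrete Laplacian of $f_Q$ is then bounded by
$C\delta^2/r_n^2$ and supported in $Q^2$. If $\tilde Q$ has generation $n+l$, summation by
parts gives $|\En(f_Q,f_{\tilde Q})|\le C4^{-l}$. Between these two generations, each $Q$
interacts with at most $C4^l$ squares $\tilde Q$, and each $\tilde Q$ with at most $C$
squares $Q$. By Schur's test, this block of the Gram matrix has norm at most $C2^{-l}$.
Summing over $l$ proves \eqref{bessel}.

By duality, \eqref{bessel} gives $\sum_Q\En(g,f_Q)^2\le C_1\En(g)$ for all $g$. Applied to
Green potentials, this says that $G-C_1^{-1}\sum f_Q\otimes f_Q$ is a non-negative definite
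kernel on the vertices. We can therefore write
$$\psi=\psi_0+C_1^{-1/2}\sum_Q\xi_Qf_Q,$$
where the $\xi_Q$ are independent standard Gaussian variables and $\psi_0$ is an
independent Gaussian field, which includes the Brownian bridges on the edges.

Next we remove the marks one at a time. Choose $K$ with $P(\xi<-K)=2^{-8}$. For $Q$ of
generation $n$, put $s=2^{-8}p_n$. We claim that the probability of a circuit does not
increase if we erase the mark of $Q$ and replace $\xi_Q$ by
$\xi_Q+s\one_{\{\xi_Q\ge-K\}}$.

To see this, condition on everything except $\xi_Q$ and the mark of $Q$. Without the mark,
there is a circuit exactly when the coefficient $\xi_Q$ lies in a half-line with left
endpoint $t\in[-\infty,\infty]$. There is nothing to prove if $t=\infty$. If $t<\infty$,
the mark guarantees a circuit, because $f_Q$ vanishes outside $Q^1$. So the mark adds at
least $p_nP(\xi\le t)$ to the conditional probability, while the shift adds at most
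$P(t-s\le\xi\le t,\ \xi\ge-K)$. The latter is zero if $t<-K$. Otherwise it is at most
$s\le p_nP(\xi\le t)$. This proves the claim.

After treating all squares, we find that the probability in the proposition is at least
that of a circuit in $\{\psi+\Sigma>H\}$, where
$$\Sigma=2^{-8}C_1^{-1/2}\sum_{n}p_n\sum_{Q\text{ of generation }n}
\one_{\{\xi_Q\ge-K\}}f_Q .$$

It remains to bound $\Sigma$ from below at all points of $\An$ simultaneously. Call $Q$
bad if $\xi_Q<-K$. There are at most $4^{n+1}$ nested chains of squares from generation
$n_1$ to generation $n$. Each contains at least $n/2$ bad squares with probability at most
$2^n2^{-4n}$. Outside an event of probability $8\cdot2^{-n_1}$, every such chain therefore
contains at least $(n-2n_1)/2$ good squares, for every $n$. As $(p_n)$ is non-increasing,
summation by parts then gives $\Sigma\ge L$ on $\An$, with $\beta=2^{-9}C_1^{-1/2}$.
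Finally, by (b) and (c), the set $\{\psi>-(L-H)\}$ contains a circuit of $\An$ with
probability at least $1-e^{-(L-H)^2/C_\An}$.
\end{proof}

\section{Exploring through summable obstacles}\label{S4}

In this section the conductances are equal to $1$. Mark the dyadic squares of generations
$n\in[1,n_2]$, independently of each other and of $\psi$, with probability at most $p_n$.
We assume that $(p_n)$ is non-increasing and that $r_{n_2}\ge100\delta$, and we put
$\eps=\sum p_n$. Let $\omega$ be the set of marked squares, let
$F=\G\setminus(-1/2,1/2)^2$, and let $\CC=\CC(\omega)$ be the component of $F$ in
$$F\cup\{\psi\ge0\}\cup\bigcup_{Q\in\omega}Q^3 .$$
Our aim is to show that $\CC$ leaves a macroscopic hole, uniformly in $n_2$.

\begin{proposition}\label{hole}
There are absolute constants $\eps_0>0$ and $C$ such that, if $\eps\le\eps_0$, there is a
deterministic vertex $v\in S(0,1/4)$ with
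$$P\bigl(\CC\cap S(v,r)\ne\emptyset\bigr)\le C\eps+\frac C{\sqrt{\log(1/r)}}
\qquad\text{for } C\delta\le r\le1/2 .$$
\end{proposition}

The field vanishes on the boundary of $\CC$, except on $F$ and on the marked squares, where
it may be negative. We have to bound the harmonic average of these negative values. They
could be concentrated on points that are atypical for harmonic measure. We therefore need
a count of the squares visited by Brownian motion that remains valid when its exit point
is prescribed.

For a connected closed set $Z\supset\partial$, let $\bP_Z=\sum_v\delta^2P_v$, where the sum
is over the vertices outside $Z$. This measure has mass at most $4$, and $\bE_Z$ denotes
the integral with respect to it. Let $N_k$ be the number of squares $Q$ of generation $k$
such that $Q^3$ meets $Z$ and $X$ visits $Q^4$ strictly before $\tau=\tau_Z$.

\begin{lemma}\label{count}
For all $y\in Z$ and all $n\ge1$ with $r_n\ge100\delta$,
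$$\bE_Z[N_1+\dots+N_n\,;\ X_\tau=y]\le Cn\,\bP_Z(X_\tau=y).$$
\end{lemma}

\begin{proof}
Let $d(x)=\max(\dist(x,Z),r_n)$. We cut the path into steps. Put $\sigma_0=0$,
$x_j=X_{\sigma_j}$ and $\ell_j=d(x_j)$. Let $\sigma_{j+1}$ be the first time after
$\sigma_j$ at which $X$ is at a vertex at distance at least $\ell_j/4$ from $x_j$. During
this step the path stays within distance $\ell_j/2$ of $x_j$, so that
$\ell_{j+1}\ge\ell_j/2$. Let $J$ be the number of $j\ge0$ with $\sigma_j<\tau$.

We first check that
\begin{equation}\label{steps}
N_1+\dots+N_n\le C(n+J).
\end{equation}
Fix $k\le n$. The squares $Q^4$ counted by $N_k$ lie within distance $9r_k$ of $Z$, so they
can only be visited during steps with $\ell_j\le20r_k$. A maximal run of consecutive such
steps visits at most $C(1+\sum\ell_j/r_k)$ of them, where the sum is over the run. Unless
it starts at $j=0$, the run begins with a step for which $\ell_j\ge10r_k$. Hence
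$$N_k\le C+C\sum_{j<J}\frac{\ell_j}{r_k}\one_{\{\ell_j\le20r_k\}},$$
and summing over $k$ gives \eqref{steps}.

Next we show that
\begin{equation}\label{tail}
\bP_Z(J>j)\le C2^ne^{-j/C}.
\end{equation}
For a vertex $v$, put $V(v)=\delta^2/d(v)^2$. Every $f$ that vanishes on $Z$ satisfies
\begin{equation}\label{hardy}
\sum_vV(v)f(v)^2\le C\En(f).
\end{equation}
Indeed, let $\tilde f$ be the harmonic extension of $f$ to the faces. Its Dirichlet
integral on a face, and the square of its oscillation there, are at most $C$ times the
energy of $f$ on the boundary of that face. The components of the complement of $Z$ in the
plane are simply connected, so Ancona's Hardy inequality \cite{An} gives
$\int\tilde f^2/\dist(\cdot,Z)^2\le C\int|\nabla\tilde f|^2$ with an absolute constant.
These facts imply \eqref{hardy}.

Inequality \eqref{hardy} means that the operator $V^{1/2}G_ZV^{1/2}$ has norm at most $C$
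on the space $\ell^2$ of the vertices outside $Z$. Let $A_t=\sum_vV(v)L_t^v$, where $L^v_t$
is the local time of $X$ at $v$. By Kac's moment formula,
$$\bE_Z[A_\tau^k]=k!\,\bigl\langle\delta^2V^{-1/2},(V^{1/2}G_ZV^{1/2})^kV^{1/2}\bigr\rangle
\le k!\,C^{k+1}2^n,$$
because $\|\delta^2V^{-1/2}\|_2\le C$ and $\|V^{1/2}\|_2\le C2^n$. Thus
$\bP_Z(A_\tau>t)\le C2^ne^{-t/C}$. On the other hand, for the process that is not stopped
at $\tau$, each step increases $A$ by at least $1/C$ with conditional probability at least
$1/2$. The event $\{A_{\sigma_j}\le j/C\}$ therefore has probability at most $e^{-j/C}$,
for a suitable $C$. Since $J>j$ implies $A_\tau\ge A_{\sigma_j}$, this proves \eqref{tail}.

Finally we prescribe the exit point. The function $v\mapsto P_v(X_\tau=y)$ is non-negative,
and it is subharmonic at the vertices at distance more than $\delta$ from $y$. The mean
value inequality gives
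$$P_v(X_\tau=y)\le C4^n\,\bP_Z(X_\tau=y)\qquad\text{if }|v-y|\ge r_n/8 .$$
At least one of $x_j$ and $x_{j+1}$ is that far from $y$. By the strong Markov property and
\eqref{tail},
$$\bP_Z(J>j+1,\ X_\tau=y)\le\min\bigl(1,C8^ne^{-j/C}\bigr)\,\bP_Z(X_\tau=y).$$
Sum over $j$ and use \eqref{steps}.
\end{proof}

Since $(p_n)$ is non-increasing, summation by parts turns Lemma \ref{count} into
\begin{equation}\label{abel}
\bE_Z\Bigl[\sum_{n\le n_2}p_nN_n\,;\ X_\tau=y\Bigr]\le C\eps\,\bP_Z(X_\tau=y).
\end{equation}

\begin{proof}[Proof of Proposition \ref{hole}]
For a closed set $Z$ on whose boundary $\psi\le0$, put
$$g_Z(v)=E_v[\psi^-(X_{\tau_Z})]\,\one_{\{v\notin Z\}},$$
where $E_v$ averages over $X$ only. Given $\omega$, all the sets $Z$ used below satisfy the
hypothesis of (a), so that
\begin{equation}\label{mean}
E[\psi(v)\mid\omega,\F_Z]=\psi(v)\one_{\{v\in Z\}}-g_Z(v).
\end{equation}
Let
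$$I=\sum_v\delta^2g_\CC(v)=\bE_\CC[\psi^-(X_{\tau_\CC})].$$
Its expectation is finite for each $\delta$. We will prove that it is bounded by an
absolute constant. Only exit points in $F$, or in $Q^3$ for a marked square $Q$, contribute
to $I$.

Let $\CC_0=\CC(\emptyset)$. As $F\subset\CC_0\subset\CC$, the contribution of $F$ is at most
$\sum\delta^2g_{\CC_0}(v)$. For $v\notin F$, \eqref{mean} and Lemma \ref{mass} give
$$E[g_{\CC_0}(v)]=E[\psi(v)\,;\ v\in\CC_0]\le C\sqrt{\log(2/\dist(v,F))}.$$
So the expected contribution of $F$ is at most $C$.

Let $m_Q(\omega)$ be the contribution of the exit points in $Q^3$. By independence of the
marks,
\begin{equation}\label{mecke}
E[I]\le C+\sum_np_n\sum_{Q\text{ of generation }n}E\bigl[m_Q(\omega\cup\{Q\})\bigr].
\end{equation}
Fix $Q$ of generation $n$, and condition on $\omega$ and $\F_\CC$, where
$\CC=\CC(\omega)$. If $Q^3$ does not meet $\CC$, then $m_Q(\omega\cup\{Q\})=0$. Otherwise,
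let $\DD$ be the union of $\CC$, of $Q^3$, and of the components of $\{\psi\ge0\}$ that
meet $Q^3$. Then
$$\CC\cup Q^3\subset\DD\subset\CC(\omega\cup\{Q\}).$$
A path that first hits $\CC(\omega\cup\{Q\})$ at a point of $Q^3$ also first hits $\DD$ at
that point. We can thus ignore all the further marked squares that $Q$ connects to $\CC$.
Let $T\ge0$ be the hitting time of $Q^4$. The Markov property at $T$ gives
$$m_Q(\omega\cup\{Q\})\le\bE_\CC\bigl[g_\DD(X_T)\,;\ T<\tau_\CC,\ X_T\notin Q^3\bigr].$$

Let $v$ be a vertex of $Q^4\setminus(\CC\cup Q^3)$. Comparing \eqref{mean} for $\CC$ and
for $\DD$, we get
$$E[g_\DD(v)\mid\omega,\F_\CC]=g_\CC(v)+E[\psi(v)\one_{\{v\in\DD\}}\mid\omega,\F_\CC].$$
Outside $\CC$ we have $\psi=\psi^\CC-g_\CC\le\psi^\CC$. If $v\in\DD$, then $v$ is therefore
joined to $Q^3$ by a positive component of $\psi^\CC$. Since $\CC$ meets $Q^3$, Lemma
\ref{mass} bounds the last term by $C\sqrt{\log(2r_n/\dist(v,Q^3))}$. This is at most $C$
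on the boundary of $Q^4$, which is where $X_T$ lies if $T>0$. Its sum over the starting
points in $Q^4\setminus Q^3$, with weights $\delta^2$, is at most $Cr_n^2$. Using the
Markov property at $T$ again, we obtain
$$E\bigl[m_Q(\omega\cup\{Q\})\mid\omega,\F_\CC\bigr]
\le\bE_\CC\bigl[\psi^-(X_{\tau_\CC})+C\,;\ T<\tau_\CC\bigr]+Cr_n^2 .$$
We sum this over the squares for which $Q^3$ meets $\CC$, insert the result in
\eqref{mecke}, and apply \eqref{abel} with $Z=\CC$:
$$E[I]\le C+C\eps+E\,\bE_\CC\Bigl[\bigl(\psi^-(X_{\tau_\CC})+C\bigr)\sum_np_nN_n\Bigr]
\le C+C\eps\bigl(1+E[I]\bigr).$$
If $\eps_0$ is small enough, it follows that $E[I]\le C$.

In particular, some vertex $v\in S(0,1/4)$ satisfies $E[g_\CC(v)]\le C$. The probability
that $v\in Q^3$ for a marked $Q$ is at most $64\eps$. For every other $\omega$, the event
$v\in\CC$ implies $\psi(v)\ge0$, so the negative part of the right-hand side of
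\eqref{mean} is $g_\CC(v)$. We conclude by applying Lemma \ref{reach} conditionally on
$\omega$.
\end{proof}

\section{Conclusion of the proofs of Theorems \ref{main} and \ref{univ}}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
Fix an integer $a$ and an annulus $\An\subset D$ with rational centre and radii. It is
enough to treat the continua in $\A_{-a}$ that cross $\An$.

Let $n_1$ be large. Mark a square $Q$ of generation $n\ge n_1$ that meets $\An$ if some
loop stays in the interior of $Q^3\setminus Q^2$ and surrounds $Q^2$. Such a loop has
generation $n-2$, and it determines $Q$. The marks are therefore independent. By scaling,
they have probability $p_n=1-\exp(-m_0c_{n-2})$ for an absolute constant $m_0>0$. This
sequence is non-increasing and not summable. By Proposition \ref{shift}, we can choose
$n_2$ such that, for small $\delta$ and with probability at least $1-9\cdot2^{-n_1}$, there
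is a circuit of $\An$ in
$$\{\psi>a+b_0\}\cup\bigcup Q^1,$$
where the union is over the marked squares of generations in $[n_1,n_2]$.

Put $\rho=r_{n_2}$ and let $\eta>0$. By (d), for small $\delta$ we can couple $\psi$ with
$\A_{-a}$, independently of the loops, so that $\A_{-a}$ lies within distance $\eta$ of
$Z:=\A^\delta_a$ with probability at least $1-\eta$.

Suppose that both events hold, and that some continuum in $\A_{-a}$ crosses $\An$ without
meeting $Q^2$ for any of these marked squares. It meets the circuit at a point $x'$, whose
distance to the corresponding squares $Q^1$ exceeds $\rho$. Thus a path in
$\{\psi>a+b_0\}$ travels a distance $\rho$ from $x'$, while $\dist(x',Z)\le\eta$. By (a),
$\psi=a+\psi^Z$ outside $Z$. By Lemma \ref{barrier}\,(1), such a path exists with
probability at most $C_\rho\eta$.

Letting $\eta\to0$, we see that with probability at least $1-9\cdot2^{-n_1}$, every
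continuum in $\A_{-a}$ that crosses $\An$ meets $Q^2$ for a marked square $Q$ of generation
at least $n_1$. The continuum is not contained in $Q^3$, so it is cut by the loop that
marked $Q$. The Borel--Cantelli lemma, applied in $n_1$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
Assign each loop of generation $n$ to the half-open dyadic square of generation $n$ that
contains the lowest of its leftmost points. A loop assigned to $Q$ lies in the interior of
$Q^3$. Mark a square of generation $n\in[n_1,n_2]$ if some loop is assigned to it. The
marks are independent, with probability at most $p_n:=m_1c_{\max(n,n_1)}$ for an absolute
constant $m_1$. As $(c_n)$ is non-increasing and summable, $nc_n\to0$, and so
$\eps=\sum p_n$ tends to $0$ as $n_1\to\infty$.

Let $\theta>0$. By Proposition \ref{hole}, we can fix $r$ and $n_1$ such that, for every
$n_2$ and all small $\delta$, there is a vertex $v$ for which $\CC$ avoids $S(v,r)$ with
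probability at least $1-\theta$. By (b) and (c), we can then fix $a\ge b_0$ such that
$Z:=\A^\delta_a$ meets $S(v,r)$ with probability at least $1-\theta$. Suppose that both
events hold.

Let $U\subset\G$ be the union of $F$, of the squares $Q^3$ with $Q$ marked, and of the
components of $\{\psi\ge0\}$ that contain a vertex. It is closed and has finitely many
components, one of which is $\CC$. The boundary of a sufficiently thin planar neighbourhood
of $\CC$ therefore contains a closed curve $\gamma\subset S(0,1/2)$ that surrounds $S(v,r)$
and avoids $U$. This curve avoids the full square $Q^3$ for every marked $Q$. It meets $Z$,
because $Z$ joins $S(v,r)$ to $\partial$.

Outside $Z$ we have $\psi=a+\psi^Z$, so $\{\psi^Z>-b_0\}\setminus Z\subset\{\psi>0\}$. Fix
$\rho>0$. By Lemma \ref{barrier}\,(2), except with probability $C_\rho\delta$, the whole of
$\gamma$ lies within distance $\rho$ of $Z$.

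For given marks, consider the following property of a compact set: its closed
$\rho$-neighbourhood contains a continuum in $S(0,1/2)$, of diameter at least $r$, that
avoids the interior of $Q^3$ for every marked $Q$. This property is closed in the Hausdorff
metric. By (d), it holds for $\A_{-a}$ with probability at least $1-2\theta$. Now let
$\rho\to0$ and $n_2\to\infty$. The events decrease, so by compactness, with probability at
least $1-2\theta$, there is a continuum $\Gamma\subset\A_{-a}\cap D$ that meets no loop of
generation at least $n_1$.

Condition on the field and on these loops, and choose $\Gamma$ and a point of $\Gamma$. The
remaining loops are finitely many and independent of this choice, so almost surely none of
them passes through that point. A sufficiently small subcontinuum of $\Gamma$ containing
the point then meets no loop at all. Since $\theta$ is arbitrary and $\A_{-a}$ increases
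with $a$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
(1) By monotonicity we may take $c=1$. Let $K$ be a connected set that meets $S(0,1/2)$ and
comes within distance $\eta$ of a vertex $x\in\partial D$. For $\eta\le s\le1/2$, the
boundary of $S(x,s)$ joins $K$ to $\partial$. These contours are disjoint, so
$\capa_\partial(K)\ge C^{-1}\log(1/\eta)$.

Add to the soup the excursions of (b), with $u^2=1/\log(1/\eta)$. If there is a cluster $K$
as above, an excursion meets it with conditional probability at least $1/C$. In that case
the component of $\partial$ in $\{\psi\ge-u\}$ meets $S(0,1/2)$. For this component, the
variable $M$ of Lemma \ref{reach} is at least $-u$. Hence $\pi_\delta(1,\eta)\le Cu$.

(2) Split the soup into independent soups of intensities $1$ and $c-1$. By (b), the
clusters of the first are the sign components of $\psi$. Let $\An'$ be a concentric annulus
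in the interior of the given annulus $\An$. Use the second soup to mark the squares that
meet $\An'$, as in the proof of Theorem \ref{main}\,(1). By (c), the marks have probability
at least some $p=p(c,\Lambda)>0$. Take $n_1$ and then $n_2$ large. By Proposition
\ref{shift}, for small $\delta$ and with probability as close to $1$ as we wish, there is a
lattice circuit $\gamma$ of $\An'$ in $\{\psi>0\}\cup\bigcup_{Q\text{ marked}}Q^1$.

For each marked $Q$ such that $Q^1$ meets $\gamma$, extract from the loop that marked $Q$ a
simple lattice circuit around $Q^2$, and fill it in. The outer boundary of the union of
$\gamma$ and these filled circuits contains a circuit of $\An$. Each of its edges either
lies in $\{\psi>0\}$ or is traversed by a loop of the second soup. It therefore belongs to
a single cluster. For the statement about $\pi_\delta$, take $\eta\le1/4$ and the annulus
of centre $(1/2,0)$ and radii $1/2-\eta/2$ and $1/2-\eta/4$.
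\end{proof}

\section{Remarks}\label{S6}

\subsection{A heuristic explanation of the criterion}
The constant function is, up to bounded factors, the sum of the functions $f_Q$ of any one
generation, and each $f_Q$ has energy of order one. A crossing probability changes at a
rate of order one when the level is shifted. This suggests that each generation contains on
average a number of order one of pivotal squares, whatever the level. Obstacles of density
$c_n$ should then have an effect of order $c_n$, which leads to the series $\sum c_n$. The
proofs above do not use this picture, and they require no estimate of arm probabilities.

\subsection{Other obstacles}
The Brownian nature of the loops in Theorem \ref{main} was used only to compare them with
independently marked dyadic squares, once from inside and once from outside. The same
criterion therefore holds for a Poisson process of discs with intensity
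$c_n\,dx\,dr/r^3$ for radii $r\in(2^{-n},2^{1-n}]$.

\subsection{A few questions}
The following points are not settled here.
\begin{itemize}
\item Proposition \ref{shift} shows that the first $n$ generations of obstacles move the
crossing level by at least a constant times $c_1+\dots+c_n$, up to an additive constant.
We have an upper bound only when this sum stays bounded. Is there a matching upper bound in
general, and what is the constant for Brownian loops of small intensity?
\item Both halves of Theorem \ref{main} use the monotonicity of $(c_n)$, through summation
by parts. What is the criterion for arbitrary sequences?
\item Theorem \ref{univ} concerns the whole cable loop-soup, including its microscopic
loops. For constant conductances these loops do not affect the limiting clusters
\cite{Lu2}. Is this true for all uniformly elliptic conductances?
\end{itemize}

\begin{thebibliography}{99}

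\bibitem{An} A. Ancona. On strong barriers and an inequality of Hardy for domains in
$\mathbb R^n$. J. London Math. Soc. 34 (1986).

\bibitem{AGS} J. Aru, C. Garban and A. Sep\'ulveda. Percolation for 2D classical Heisenberg
model and exit sets of vector valued GFF. arXiv:2212.06767.

\bibitem{ALS1} J. Aru, T. Lupu and A. Sep\'ulveda. First passage sets of the 2D continuum
Gaussian free field. Probab. Theory Related Fields 176 (2020).

\bibitem{ALS2} J. Aru, T. Lupu and A. Sep\'ulveda. The first passage sets of the 2D Gaussian
free field: convergence and isomorphisms. Comm. Math. Phys. 375 (2020). arXiv:1805.09204.

\bibitem{APP} J. Aru, L. Papon and E. Powell. Thick points of the planar GFF are totally
disconnected for all $\gamma\ne0$. arXiv:2209.04247.

\bibitem{CDL} Y. Chang, H. Du and X. Li. Percolation threshold for metric graph loop soup.
arXiv:2304.08225.

\bibitem{De} T. Delmotte. Parabolic Harnack inequality and estimates of Markov chains on
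graphs. Rev. Mat. Iberoamericana 15 (1999).

\bibitem{DPR} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. Cluster capacity functionals and
isomorphism theorems for Gaussian free fields. Probab. Theory Related Fields 183 (2022).

\bibitem{DGRSY} H. Duminil-Copin, S. Goswami, A. Raoufi, F. Severo and A. Yadin. Existence of
phase transition for percolation using the Gaussian free field. Duke Math. J. 169 (2020).

\bibitem{DGRS} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo. Equality of
critical parameters for percolation of Gaussian free field level-sets. arXiv:2002.07735.

\bibitem{GNQ} Y. Gao, P. Nolin and W. Qian. Percolation of discrete GFF in dimension two II.
Connectivity properties of two-sided level sets. arXiv:2409.16273.

\bibitem{LW} G. F. Lawler and W. Werner. The Brownian loop soup. Probab. Theory Related
Fields 128 (2004).

\bibitem{LJ} Y. Le Jan. Markov paths, loops and fields. Lecture Notes in Math. 2026,
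Springer, 2011.

\bibitem{Lu1} T. Lupu. From loop clusters and random interlacements to the free field.
Ann. Probab. 44 (2016).

\bibitem{Lu2} T. Lupu. Convergence of the two-dimensional random walk loop-soup clusters to
CLE. J. Eur. Math. Soc. 21 (2019).

\bibitem{Lu3} T. Lupu. An equivalence between gauge-twisted and topologically conditioned
scalar Gaussian free fields. arXiv:2209.07901.

\bibitem{LuW} T. Lupu and W. Werner. The random pseudo-metric on a graph defined via the
zero-set of the Gaussian free field on its metric graph. Probab. Theory Related Fields 171
(2018).

\bibitem{QW} W. Qian and W. Werner. Decomposition of Brownian loop-soup clusters.
J. Eur. Math. Soc. 21 (2019). arXiv:1509.01180.

\bibitem{ShW} S. Sheffield and W. Werner. Conformal loop ensembles: the Markovian
characterization and the loop-soup construction. Ann. of Math. 176 (2012).

\end{thebibliography}

\end{document}
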